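\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prob}{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Tu}{\mathsf{T}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Quotients of Spheres by Linear Actions of Compact Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be the quotient of a sphere by a linear action of an arbitrary compact Lie group with Weyl group $W$. We determine the homology of $X$ with $|W|$ inverted. It is free, its ranks are given by an equivariant Tutte polynomial, and over the reals it is an explicit space of polynomials on a Cartan subalgebra. For tori the first two statements are a theorem of Hughes and Swartz. We also settle both of their problems: we find the cohomology ring, and we show that $X$ need not have a CW-decomposition with zero boundary maps. Finally, for connected groups we read off from the weights and roots whether $X$ has boundary and whether it is a rational homology sphere.
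\end{abstract}

\section{Introduction}

The local topology of the orbit space of a smooth action of a compact Lie group is governed by spaces of the form $X=S(V)/G$, where $G$ is a closed subgroup of $O(V)$ and $S(V)$ is the unit sphere. Indeed, the slice theorem gives every point of the orbit space a neighborhood which is a cone over such a quotient. One would therefore like to compute $H_\ast(X)$ directly from the representation.

The general formulas of this kind that we know of concern abelian groups. Kawasaki \cite{Kawasaki} treated circles and cyclic groups, and Swartz \cite{Swartz} treated elementary abelian $p$-groups. Hughes and Swartz \cite{HS} proved that if $G$ is an $r$-dimensional torus and the sphere has odd dimension, then $H_\ast(X;\Z)$ is free with reduced Poincar\'e polynomial $t^{r-1}\Tu(M;0,t^2)$, where $\Tu(M;x,y)$ is the Tutte polynomial of the matroid of weights. Hughes \cite{Hughes} later gave an algorithm for the mod $p$ homology when $G$ is finite abelian. The question of when $V/G$ is a manifold has been studied for tori \cite{HS,AG}, for groups with abelian identity component \cite{Styrt1}, and for certain simple groups \cite{Styrt2}.

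Our main result, Theorem \ref{main}, removes every hypothesis on $G$ and $V$. If $W$ is the Weyl group, then $H_\ast(X;\Z[1/|W|])$ is free, and the Poincar\'e polynomial is an average over $W$ of twisted Tutte polynomials. For a torus $W$ is trivial and nothing is inverted. We also identify the homology itself. When $G$ is connected, with Lie algebra $\fg$ and Cartan subalgebra $\ft$, the group $\tilde H_{\dim V-\dim G-1-2k}(X;\R)$ is the space of homogeneous $W$-invariant polynomials of degree $k$ on $\ft$ whose degree in each direction $\eta\ne0$ is at most
$$\tfrac12\bigl(\rk(\eta|V)-\rk(\eta|\fg)\bigr)-2,$$
and there is no other reduced real homology. We do not determine the torsion at primes dividing $|W|$, which can occur.

Next we take up the two problems in \cite{HS}. The first asks for the ring $H^\ast(X)$ when $G$ is a torus. We show that all products vanish outside the case of weighted projective spaces, and that $X$ then becomes a wedge of spheres after inverting an explicit set of small primes. Both statements extend to nonabelian groups. The second asks for a CW-decomposition of $X$ whose boundary maps are all zero. The weighted projective plane with weights $2,3,5$ has none.

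The last section returns to local questions. Gorodski, Kollross and Wilking \cite{GKW1,GKW2} classified the representations of connected simple groups whose orbit space has boundary. We obtain a single criterion, valid for every connected group, and a test for $X$ to be a rational homology sphere.

\section{Background and Notation}

\subsection{Matroids}

Let $\ft$ be a real vector space of dimension $r$, and let $(\chi_e)_{e\in E}$ be a family of $n$ linear forms spanning $\ft^\ast$. Zero forms and repetitions are allowed. We write $M$ both for this family and for its matroid. An element $e$ is a \emph{coloop} if the other forms do not span. If $\chi_e\ne0$ and $e$ is not a coloop, then the \emph{deletion} $M-e$ consists of the other forms, and the \emph{contraction} $M/e$ consists of their restrictions to $\ker\chi_e$.

We need only the specialization
$$\Tu(M;0,y)=(-1)^r\sum_{A\subseteq E}(-1)^{|A|}(1-y)^{|A|-r(A)}$$
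of the Tutte polynomial, where $r(A)$ is the rank of $A$. It is $y^n$ if $r=0$, and it is $0$ if $M$ has a coloop. For $e$ as above it equals $\Tu(M-e;0,y)+\Tu(M/e;0,y)$.

\subsection{Internal zonotopal spaces}

For $\eta\in\ft$ let $m(\eta)$ be the number of $e$ with $\chi_e(\eta)\ne0$. For a polynomial function $f$ on $\ft$ let $\deg_\eta f$ be the degree of $f(x+s\eta)$ in $s$, with $\deg_\eta0=-\infty$. The \emph{internal zonotopal space} of Holtz and Ron \cite{HR} and Ardila and Postnikov \cite{AP} is
$$\cP(M)=\{f\in\R[\ft] : \deg_\eta f\le m(\eta)-2\text{ for all }\eta\neq0\}.$$
Let $I(M)\subseteq\Sym\ft$ be the ideal generated by the powers $\eta^{m(\eta)-1}$, $\eta\ne0$. When $\Sym\ft$ acts on $\R[\ft]$ by differentiation, $\cP(M)$ is the space killed by $I(M)$. Hence $\cP(M)$ is the graded dual of $\Sym\ft/I(M)$. Its Hilbert series is known \cite{HR,AP}, but we use only the following easy half of that result.

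\begin{lemma}\label{upper}
$\dim\cP(M)\le\Tu(M;0,1)$.
\end{lemma}

\begin{proof}
If $r=0$, then $\cP(M)=\R$. If $M$ has a coloop, then some $m(\eta)$ equals $1$ and $\cP(M)=0$. Otherwise choose $e$ with $\chi_e\neq0$. Restriction to $\ker\chi_e$ sends $\cP(M)$ into $\cP(M/e)$. Since $\deg_\eta$ is additive on products, the kernel lies in $\chi_e\cP(M-e)$. Now use induction on $n$.
\end{proof}

\subsection{Orbit spaces}

Quotients of spheres by closed subgroups of the orthogonal group are compact semialgebraic sets, so they are finite complexes and their singular and \v Cech cohomology agree. Since $V/G$ is the open cone over $S(V)/G$,
\begin{equation}\label{cone}
\tilde H^{i-1}(S(V)/G)\cong H^i_c(V/G).
\end{equation}

Let $\kk$ be $\Q$ or $\Z_p$. If a finite group $\Gamma$ whose order is invertible in $\kk$ acts on a compact Hausdorff space $Y$, then $\check H^\ast(Y/\Gamma;\kk)=\check H^\ast(Y;\kk)^\Gamma$ \cite[III.7.2]{Bredon}. We call this the transfer isomorphism. Passing to one-point compactifications gives the same statement with compact supports. We also need a special case of Oliver's solution of the Conner conjecture.

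\begin{theorem}\cite{Oliver}\label{oliver}
If a compact Lie group $K$ acts smoothly on a closed $\kk$-acyclic manifold $Y$, then $Y/K$ is $\kk$-acyclic.
\end{theorem}

\section{The Weyl Group Action on the Matroid}\label{weyl}

From now on $V\neq0$ is a Euclidean space, $G\subseteq O(V)$ is any closed subgroup, and $X=S(V)/G$. Let $T$ be a maximal torus of the identity component $G^0$, with Lie algebra $\ft$ and dimension $r$. Let $N$ be its normalizer in $G$, and let $W=N/T$. Put
$$Y=S(V)/T,\qquad R=\Z[1/|W|],\qquad c=r+\dim V^T-1.$$

Choose one weight $\chi$ from each pair $\pm\chi$ of nonzero weights of $V$. Then $V=V^T\oplus\bigoplus_\chi\C^{m_\chi}$, where $T$ acts on $\C^{m_\chi}$ through $\chi$. Let $E$ be the set of pairs $e=(\chi,i)$ with $1\le i\le m_\chi$, and set $\chi_e=\chi$. Thus $V=V^T\oplus\C^E$. The $\chi_e$ span $\ft^\ast$ because $T$ acts effectively, and we let $M$ be this family. Note that $m(\eta)=\frac12\rk(\eta|V)$.

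If $w\in W$ and $e=(\chi,i)$, then $w\chi=\sigma_e\chi'$ for a chosen weight $\chi'$ and a sign $\sigma_e=\sigma_e(w)$. Define $we=(\chi',i)$. Let $W$ act on the vector space $\R^E$ with basis $\{\xi_e\}$ by $w\xi_e=\sigma_e\xi_{we}$. The surjection $\R^E\to\ft^\ast$, $\xi_e\mapsto\chi_e$, is then equivariant. For $A\subseteq E$ let $L_A$ be the intersection of its kernel with $\R^A$, that is, the space of linear relations supported on $A$. Define
$$\Tu_w(y)=(-1)^r\sum_{A\subseteq E,\ wA=A}(-1)^{\gamma(w,A)}\det(1-yw\,|\,L_A),$$
where $\gamma(w,A)$ is the number of cycles of $w$ on $A$. In particular $\Tu_1(y)=\Tu(M;0,y)$. Equivariant Tutte polynomials also arise in the study of the related Dahmen--Micchelli spaces \cite{DM}.

The group $W$ preserves $\cP(M)$. For $g\in N$ over $w\in W$ put
$$\epsilon(w)=\det(g|V)\det(w|\ft).$$
This is a well-defined character of $W$, since $T$ is connected. We write $\cP_k^\epsilon$ for the space of homogeneous $f\in\cP(M)$ of degree $k$ such that $wf=\epsilon(w)f$ for all $w$.

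The elements of $N$ need not permute the coordinate lines of $\C^E$, but up to homotopy they do. Let $\hat w$ be the map of $\C^E$ which moves the coordinate $z_e$ to position $we$, and conjugates it when $\sigma_e=-1$.

\begin{lemma}\label{monomial}
If $g\in N$ lies over $w$, then $g$ and $\hat w$ induce the same map on $H^\ast_c(\C^E/T)$. Moreover, $\det(g|V)=\det(w|V^T)\prod_e\sigma_e$.
\end{lemma}

\begin{proof}
Both $g$ and $\hat w$ carry $\C^{m_\chi}$ isometrically onto $\C^{m_{\chi'}}$. Both do so linearly if $w\chi=\chi'$, and conjugate linearly if $w\chi=-\chi'$. So on $\C^E$ they differ by an element of $\prod_\chi U(m_\chi)$. This group is connected and commutes with $T$, and the real determinant of $\hat w$ is $\prod_e\sigma_e$.
\end{proof}

\section{$H_\ast(X)$}

\subsection{Reduction to the maximal torus}

The first lemma is the torsion-freeness theorem of \cite{HS}. We repeat their argument, in which the coordinate to be removed has to be chosen according to the coefficient field.

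\begin{lemma}\label{parity}
Let a torus $T$ act linearly on $\C^n$, with image of dimension $r$. Let $\kk$ be $\Q$ or $\Z_p$. Then $H_c^i(\C^n/T;\kk)=0$ unless $i\equiv r\pmod2$.
\end{lemma}

\begin{proof}
We use induction on $n$, and we may assume that $r>0$ and that the action is effective and diagonal. The weights generate the character lattice, so some weight $\chi_e$ remains nonzero after tensoring with $\kk$. Let $K\subseteq T$ be its kernel, and let $V'$ be the hyperplane $z_e=0$.

If a circle in $T$ acts trivially on $V'$, then $\C^n/T\cong[0,\infty)\times V'/T$, and all the groups vanish. Otherwise $T$ acts on $V'$ with $r$-dimensional image. The complement of $V'/T$ in $\C^n/T$ is $(0,\infty)\times V'/K$. The order of $K/K^0$ is invertible in $\kk$, and this group acts on $V'/K^0$ through the connected group $T/K^0$. By transfer, $H^\ast_c(V'/K;\kk)=H^\ast_c(V'/K^0;\kk)$. The torus $K^0$ has dimension $r-1$ and acts effectively on $V'$. By induction, both $V'/T$ and its complement have compactly supported cohomology only in degrees congruent to $r$. The long exact sequence finishes the proof.
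\end{proof}

The next argument is a standard use of Theorem \ref{oliver}; compare \cite{Baird}.

\begin{proposition}\label{abelianize}
The modules $\tilde H^\ast(Y;\Z)$ and $\tilde H^\ast(X;R)$ are free, over $\Z$ and $R$ respectively, and are concentrated in degrees congruent to $c$ modulo $2$. The projection $Y\to X$ induces an isomorphism $H^\ast(X;R)\cong H^\ast(Y;R)^W$.
\end{proposition}

\begin{proof}
Let $\kk$ be $\Q$, or $\Z_p$ with $p\nmid|W|$. Since $G=G^0N$, the manifold $G/N$ is the quotient of $G^0/T$ by a free action of a subgroup of $W$ of order $\chi(G^0/T)$. The flag manifold $G^0/T$ has cohomology only in even degrees. By transfer the same is true of $G/N$ with coefficients in $\kk$. As its Euler characteristic is one, $G/N$ is $\kk$-acyclic.

The fiber of $S(V)/N\to X$ over the orbit of $x$ is homeomorphic to $G_x\backslash G/N$, which is $\kk$-acyclic by Theorem \ref{oliver}. The Vietoris--Begle theorem and transfer give
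\begin{equation}\label{field}
H^\ast(X;\kk)\cong H^\ast(S(V)/N;\kk)\cong H^\ast(Y;\kk)^W.
\end{equation}
By (\ref{cone}) and Lemma \ref{parity}, the reduced cohomology of $Y$ over any prime field lies in degrees congruent to $c$. By (\ref{field}), so does $\tilde H^\ast(X;\kk)$. Any $p$-torsion would produce mod $p$ classes in two consecutive degrees, so the assertions about freeness follow. Finally, $H^\ast(Y;R)^W$ is a direct summand cut out by averaging. Thus $H^\ast(X;R)\to H^\ast(Y;R)^W$ is a map of finitely generated free $R$-modules which, by (\ref{field}), is an isomorphism modulo every prime of $R$.
\end{proof}

\subsection{A complex of linear relations}

It remains to find the representation of $W$ on $H^\ast(Y;\R)$. In this subsection $M$ may be any spanning family of linear forms on $\ft$, with $L_A$ defined as before.

Consider the exterior algebra on generators $\theta_e,\xi_e$ for $e\in E$. Let $\theta_A$ be the product, in some order, of the $\theta_e$ with $e\in A$. Define
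$$C^{k,q}(M)=\bigoplus_{|A|=k}\theta_A\,\Lambda^qL_A,\qquad d(\alpha)=\sum_e\theta_e\wedge\alpha.$$
Write $H^{k,q}(M)$ for the cohomology of this complex and $H(M)$ for the sum of these groups. Up to indexing, such complexes were studied by Everitt and Turner \cite{ET}. We will put a module structure on $H(M)$, using operators of square zero in the spirit of \cite{PSS}.

Let $\partial_{\theta_e}$ and $\partial_{\xi_e}$ be the contractions, and set $h_e=\partial_{\theta_e}\partial_{\xi_e}$. Contraction by a linear form sends the exterior algebra of a space into the exterior algebra of the kernel of the form. Hence $\partial_{\xi_e}\Lambda L_A\subseteq\Lambda L_{A-e}$, and $h_e$ preserves $C(M)$. The $h_e$ commute, $h_e^2=0$, and $dh_e-h_ed=\partial_{\xi_e}$. For $\eta\in\ft$ put
$$h_\eta=\sum_e\chi_e(\eta)h_e.$$
Then $dh_\eta-h_\eta d=\sum_e\chi_e(\eta)\partial_{\xi_e}$, which vanishes on $\Lambda L_E$. So the $h_\eta$ are commuting chain maps, and they make $C(M)$ and $H(M)$ into modules over $\Sym\ft$. Let $\omega$ be a generator of the line $C^{n,n-r}(M)$. It is a cocycle, and we define
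$$\Phi:\Sym\ft\to H(M),\qquad \Phi(u)=[u\cdot\omega].$$
Note that $\Phi$ sends $\Sym^k\ft$ to $H^{n-k,\,n-r-k}(M)$.

\begin{proposition}\label{cyclic}
The map $\Phi$ is surjective with kernel $I(M)$. In particular $H^{k,q}(M)=0$ unless $k=q+r$. Moreover, $\sum_q\dim H^{q+r,q}(M)\,y^q=\Tu(M;0,y)$.
\end{proposition}

\begin{proof}
We first prove surjectivity and the last formula, by induction on $n$. If $r=0$, then $C(M)$ is a tensor product of complexes with bases $\{1,\theta_e,\theta_e\xi_e\}$, and $H(M)$ is the line spanned by $\omega$. If $e$ is a coloop, then $L_{A\cup e}=L_A$ for all $A$. In that case $\partial_{\theta_e}$ preserves $C(M)$ and is a contracting homotopy, so $H(M)=0$.

Otherwise choose $e$ with $\chi_e\neq0$. The terms with $e\in A$ form a subcomplex, with quotient $C(M-e)$. For $e\in A$, forgetting the coefficient of $\xi_e$ is an isomorphism from $L_A$ to the space of relations of $M/e$ supported on $A-e$. So, up to the sign of $d$, we have an exact sequence
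\begin{equation}\label{ses}
0\to C^{k-1,q}(M/e)\to C^{k,q}(M)\to C^{k,q}(M-e)\to0.
\end{equation}
The first map commutes with $h_\eta$ for $\eta\in\ker\chi_e$, and it identifies the top generators. By induction, the image of $H(M/e)$ in $H(M)$ lies in the image of $\Phi$.

Write $h_\eta=h'_\eta+\chi_e(\eta)h_e$. Let $D$ be the derivation of $\Sym\ft$ with $D\eta=\chi_e(\eta)$. As $h_e^2=0$, for $u\in\Sym\ft$ we have
$$u\cdot\omega=u(h')\,\omega+(Du)(h')\,h_e\omega.$$
The first term lies in the subcomplex. Since $e$ is not a coloop, $h_e\omega$ is nonzero, so it is a top generator for $M-e$. Thus the image of $\Phi(u)$ in $H(M-e)$ is $\Phi_{M-e}(Du)$. Now $D$ is surjective, and so is $\Phi_{M-e}$ by induction. Therefore the image of $\Phi$ maps onto $H(M-e)$. It follows that $\Phi$ is surjective and that (\ref{ses}) remains exact in cohomology. The Tutte recursion gives the formula for the dimensions.

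Next let $\eta\neq0$, and let $F=\{e:\chi_e(\eta)=0\}$. For $f\notin F$ we have $L_{F\cup f}=L_F$, as one sees by evaluating a relation at $\eta$. Hence the cocycle $h_\eta^{m(\eta)-1}\omega$ has the form $\sum_{f\notin F}\theta_f\theta_F\alpha_f$ with $\alpha_f\in\Lambda L_F$. The cocycle condition says that the $\alpha_f$ all equal a single $\alpha$, and then the cocycle is $d(\theta_F\alpha)$. So $\Phi$ vanishes on $I(M)$. Since $\dim H(M)=\Tu(M;0,1)$, Lemma \ref{upper} shows that the kernel is no larger.
\end{proof}

\subsection{$\tilde\PP(X,t)$}

We return to the notation of Section \ref{weyl}. The group $W$ acts on $C(M)$ by $w\theta_e=\theta_{we}$ and $w\xi_e=\sigma_e\xi_{we}$.

Let $\psi:V\to V$ be the identity on $V^T$, and let it replace each nonzero coordinate $z_e$ by $z_e^2/|z_e|$. It preserves norms and satisfies $\psi(gx)=g^2\psi(x)$ for $g\in T$, so it induces self-maps of $V/T$ and $Y$. Power maps of this kind are a familiar tool for toric varieties; see \cite{Totaro}.

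\begin{proposition}\label{torus}
For every integer $q$ there are isomorphisms of $W$-modules
$$\tilde H^{c+2q}(Y;\R)\cong\det(V^T)\otimes H^{q+r,q}(M)\cong\epsilon\otimes\bigl(\Sym\ft/I(M)\bigr)_{n-r-q}.$$
The map $\psi$ acts on this group as multiplication by $2^q$.
\end{proposition}

\begin{proof}
Consider the proper map $\pi:\C^E/T\to[0,\infty)^E$ given by $z\mapsto(|z_e|)$. Over the open face $(0,\infty)^A$ it is a trivial bundle whose fiber is the torus $T_A=(S^1)^A/T$, and $H^q(T_A;\R)=\Lambda^qL_A$. For $A\subseteq A'$ the fiber $T_{A'}$ degenerates to $T_A$ by the coordinate projection, which induces the inclusion $\Lambda^qL_A\subseteq\Lambda^qL_{A'}$. So the cellular cochain complex, with compact supports, of the sheaf $R^q\pi_\ast\R$ is $C^{\bullet,q}(M)$. Here $\theta_A$ is the orientation class of the face. The Leray spectral sequence therefore has $E_2^{k,q}=H^{k,q}(M)$. By Proposition \ref{cyclic} it is supported on the line $k=q+r$, so
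$$H_c^{r+2q}(\C^E/T;\R)\cong H^{q+r,q}(M).$$

This isomorphism is natural for $\hat w$, which covers a permutation of the coordinates of the orthant. By Lemma \ref{monomial} it is $W$-equivariant. It is also natural for $\psi$, which covers the identity and is the squaring map on each $T_A$. Thus $\psi$ acts by $2^q$. Since $V/T=V^T\times\C^E/T$, the first isomorphism follows from (\ref{cone}).

For the second, $wh_ew^{-1}=\sigma_eh_{we}$ and $\chi_{we}(w\eta)=\sigma_e\chi_e(\eta)$. Hence $wh_\eta w^{-1}=h_{w\eta}$. Also, $w$ multiplies $\omega$ by
$$\sgn(w|E)\det(w|L_E)=\sgn(w|E)\,\frac{\det(w|\R^E)}{\det(w|\ft^\ast)}=\det(w|\ft)\prod_e\sigma_e.$$
By Lemma \ref{monomial} the product of this sign with $\det(w|V^T)$ is $\epsilon(w)$. So $\Phi$ gives the second isomorphism.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be any closed subgroup of $O(V)$, let $X=S(V)/G$, and let $R=\Z[1/|W|]$. Then $\tilde H_\ast(X;R)$ is a finitely generated free $R$-module, and
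\begin{equation}\label{poincare}
\tilde\PP(X,t)=\sum_i\rk\tilde H_i(X;R)\,t^i=\frac{t^{\,r+\dim V^T-1}}{|W|}\sum_{w\in W}\det(w|V^T)\,\Tu_w(t^2).
\end{equation}
Furthermore, for all $k\ge0$,
$$\tilde H_{\dim V-r-1-2k}(X;\R)\cong\cP_k^\epsilon,$$
and the reduced real homology vanishes in all other degrees.
\end{theorem}

\begin{proof}
Freeness follows from Proposition \ref{abelianize}. If $q=n-r-k$, then $c+2q=\dim V-r-1-2k$. So the last statement follows from Propositions \ref{abelianize} and \ref{torus} by taking invariants and dualizing.

The complex $C^{\bullet,q}(M)$ has cohomology only in degree $q+r$. The Hopf trace formula gives
$$\tr\bigl(w\,|\,H^{q+r,q}(M)\bigr)=(-1)^{q+r}\sum_{wA=A}(-1)^{|A|}\sgn(w|A)\,\tr(w\,|\,\Lambda^qL_A).$$
Since $(-1)^{|A|}\sgn(w|A)=(-1)^{\gamma(w,A)}$, this is the coefficient of $y^q$ in $\Tu_w(y)$. Averaging the character of $\tilde H^{c+2q}(Y;\R)$ over $W$ proves (\ref{poincare}).
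\end{proof}

For a torus, the theorem realizes the whole internal zonotopal space as homology. For cographical arrangements its dual was realized in \cite{CDHP} as the cohomology ring of a quite different space, a configuration space of points in $SU(2)$.

For connected groups the character $\epsilon$ can be eliminated. Let $\fg$ be the adjoint representation, and define
$$b(\eta)=\tfrac12\bigl(\rk(\eta|V)-\rk(\eta|\fg)\bigr)-2.$$

\begin{corollary}\label{connected}
If $G$ is connected, then for all $k\geq0$
$$\tilde H_{\dim V-\dim G-1-2k}(X;\R)\cong\{f\in\R[\ft]^W_k:\deg_\eta f\le b(\eta)\text{ for all }\eta\ne0\},$$
and the reduced real homology vanishes in all other degrees.
\end{corollary}

\begin{proof}
Here $\epsilon$ is the sign character of the reflection group $W$. The polynomials transforming by it are the products $\Delta f$, where $f$ is invariant and $\Delta$ is the product of the positive roots. We have $\deg\Delta=\frac12(\dim G-r)$ and $\deg_\eta\Delta=\frac12\rk(\eta|\fg)$.
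\end{proof}

The coefficients in Theorem \ref{main} cannot be replaced by $\Z$, or by $\Z_{(p)}$ for any fixed $p$, even for connected groups. Let $G=PU(p)$ act on the sum $V$ of $j$ copies of $\fg$. The set of points with nontrivial stabilizer has codimension at least $j-\dim G$. For large $j$ its complement $V^\circ$ is highly connected. Writing $D=\dim V-\dim G$, Poincar\'e duality gives
$$\tilde H^{D-3}(X;\Z)\cong H_c^{D-2}(V^\circ/G;\Z)\cong H_2(V^\circ/G;\Z)\cong\pi_1(G)=\Z_p.$$
We do not know whether the set of inverted primes is optimal for each individual group.

\begin{prob}
If $p$ divides the order of the Weyl group of $G$, is there always a representation $V$ for which $H_\ast(S(V)/G;\Z)$ has $p$-torsion?
\end{prob}

\section{Products and Cells}

\subsection{The cohomology ring}

If $c=0$, then either $V$ is a line, or $r=1$ and $V^T=0$. In the second case $Y$ is a weighted projective space. Its integral cohomology ring is given in \cite{Kawasaki}, and $H^\ast(X;R)$ is the subring of $W$-invariants in $H^\ast(Y;R)$. The next theorem covers all other cases. For tori $R=\Z$, so it solves Problem 1 of \cite{HS}.

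\begin{theorem}\label{ring}
If $r+\dim V^T\ge2$, then all products in $\tilde H^\ast(X;R)$ are zero.
\end{theorem}

\begin{proof}
By Proposition \ref{abelianize} it is enough to treat $\tilde H^\ast(Y;\R)$. Let $\alpha$ and $\beta$ have degrees $c+2q$ and $c+2q'$. Then $\psi^\ast(\alpha\beta)=2^{q+q'}\alpha\beta$. If $c$ is odd, there is no cohomology in the degree of $\alpha\beta$. If $c$ is even, then $\psi^\ast$ acts in that degree as multiplication by $2^{q+q'+c/2}$. Since $c>0$, we get $\alpha\beta=0$ in both cases.
\end{proof}

\subsection{The homotopy type}

\begin{theorem}\label{wedge}
Suppose $G$ is connected and nontrivial and $r+\dim V^T\ge2$. After inverting $|W|$ and all primes $p\le n-r$, the space $X$ is homotopy equivalent to a wedge of spheres.
\end{theorem}

\begin{proof}
We have $\dim V\geq 3$, so $X$ and $Y$ are quotients of a simply connected space by connected groups. Hence they are simply connected \cite[II.6.3]{Bredon}. Let $s=n-r$. The homology $\tilde H_\ast(Y;\Z)$ is free and lies in the degrees $c+2q$ with $1\le q\le s$; the value $q=0$ is absent because $\Tu(M;0,0)=0$. So $Y$ is homotopy equivalent to a CW-complex $K$ with one vertex and all other cells in these dimensions \cite[Proposition 4C.1]{Hatcher}. Represent $\psi$ by a cellular self-map of $K$, and let $K_q$ be the $(c+2q)$-skeleton.

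Invert the primes $p\le s$. Suppose inductively that $K_{q-1}$ is a wedge of spheres. The attaching maps of the next cells define a homomorphism
$$\alpha:H_{c+2q}(K)\cong\pi_{c+2q}(K_q,K_{q-1})\to\pi_{c+2q-1}(K_{q-1})$$
which commutes with $\psi$. We show that $\alpha=0$.

By Hilton's theorem \cite{Hilton}, the target is a sum of groups $\pi_{c+2q-1}(S^j)$ with $j\ge c+2\geq3$. For $j\geq3$ and $i<2p-3$, the group $\pi_{j+i}(S^j)$ has no $p$-torsion \cite{Serre}. In our case $i\le2q-3<2p-3$ for every prime $p>s$. So the target is torsion-free, and we may tensor with $\Q$.

The rational homotopy of $K_{q-1}$ is a free Lie algebra under the Whitehead product. The map $\psi$ preserves the filtration by bracket length, and its action on the graded pieces is determined by its action on homology. A bracket of $\ell$ spheres of dimensions $c+2q_1,\dots,c+2q_\ell$ has degree $1+\ell(c-1)+2\sum q_i$, and it contributes the eigenvalue $2^{\sum q_i}$. The eigenvalue $2^q$ can thus occur in degree $c+2q-1$ only if $(\ell-1)(c-1)=-1$. This is impossible because $c\geq1$. As $\psi$ acts on the source of $\alpha$ by $2^q$, we conclude that $\alpha=0$. Hence $Y$ is a wedge of spheres.

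Now invert $|W|$ as well. By Proposition \ref{abelianize}, $H_\ast(Y)\to H_\ast(X)$ is surjective and $H_\ast(X)$ is free. So a basis of $\tilde H_\ast(X)$ is represented by maps from spheres. Their wedge is a homology isomorphism of simply connected spaces.
\end{proof}

The bound $n-r$ is sharp. For the circle acting on $\R\oplus\C^{p+1}$ by scalars on the second summand, $n-r=p$ and $X=\Sigma\C P^p$. This space carries a nonzero mod $p$ Steenrod operation.

\subsection{CW-decompositions}

As we saw in the last proof, a simply connected torus quotient is \emph{homotopy equivalent} to a CW-complex whose boundary maps vanish. Problem 2 of \cite{HS} asks for such a decomposition of the quotient itself. The answer is negative.

\begin{theorem}\label{cw}
Let the circle act on $\C^3$ with pairwise coprime positive weights $a_1,a_2,a_3$. Then $X=S^5/S^1$ has a CW-decomposition with all boundary maps zero if and only if some $a_i$ equals $1$.
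\end{theorem}

\begin{proof}
If $a_1=1$, then $\{z_1=0\}$ is a two-sphere, and
$$z\mapsto\bigl[\sqrt{1-|z|^2},\,z\bigr],\qquad z\in D^4\subseteq\C^2,$$
is a characteristic map for its complement.

Now assume that all $a_i>1$ and that such a decomposition exists. By (\ref{poincare}) it has exactly three cells, of dimensions $0$, $2$ and $4$. So the two-skeleton $K$ is a two-sphere. We make no tameness assumption on $K$ or on the attaching map.

Let $x_i\in X$ be the image of the $i$-th coordinate circle. It has a neighborhood which is a cone over a lens space $S^3/\Z_{a_i}$. Hence
\begin{equation}\label{local}
H_1(X,X-x_i)=0,\qquad H_2(X,X-x_i)\cong\Z_{a_i}.
\end{equation}
In particular $x_i$ is not a manifold point, so it lies in $K$. Let $o$ be the center of the four-cell, and put $U=X-\{x_1,x_2,x_3,o\}$. The circle acts freely off the three coordinate circles, and their complement in $S^5$ is simply connected. So $X-\{x_1,x_2,x_3\}$ is a simply connected four-manifold, and $U$ is simply connected too.

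Radial motion in the four-cell deformation retracts $X-o$ onto $K$. Let $\rho:X-o\to K$ be the retraction. For every $B\subseteq K$ the same homotopy retracts $\rho^{-1}(B)$ onto $B$. Choose disjoint round open discs $D_i$ about $x_i$ in $K\cong S^2$, and set
$$U_0=\rho^{-1}(K-\{x_1,x_2,x_3\}),\qquad U_i=\rho^{-1}(D_i)-x_i.$$
These open sets cover $U$, and $U_1,U_2,U_3$ are disjoint. The group $\pi_1(U_0)$ is $\langle\gamma_1,\gamma_2,\gamma_3\mid\gamma_1\gamma_2\gamma_3=1\rangle$. The intersection $U_0\cap U_i=\rho^{-1}(D_i-x_i)$ has the homotopy type of a circle representing $\gamma_i$.

Since $\rho^{-1}(D_i)$ is a contractible neighborhood of $x_i$, excision and (\ref{local}) show that $U_i$ is connected with $H_1(U_i)\cong\Z_{a_i}$. Let $g_i\in\Z_{a_i}$ be the class of $\gamma_i$. By van Kampen's theorem, $\pi_1(U)$ maps onto
$$\Gamma=(\Z_{a_1}\ast\Z_{a_2}\ast\Z_{a_3})/\langle\!\langle g_1g_2g_3\rangle\!\rangle.$$
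If some $g_i$ does not generate $\Z_{a_i}$, then $\Gamma$ maps onto the nontrivial group $\Z_{a_i}/\langle g_i\rangle$. Otherwise $\Gamma$ is the $(a_1,a_2,a_3)$ triangle group. That group is nontrivial, since it acts by rotations about the vertices of a spherical, Euclidean or hyperbolic triangle with angles $\pi/a_i$. In either case $\pi_1(U)\neq1$, a contradiction.
\end{proof}

\section{Boundaries and Spheres}

Throughout this section $G$ is connected and nontrivial and $\dim X\geq1$. In particular $\dim V\geq3$.

\subsection{Boundaries}

The space $X$ \emph{has boundary} if one of its orbit type strata has codimension one. This agrees with the notion of boundary for $X$ as an Alexandrov space of curvature at least one.

\begin{theorem}\label{boundary}
The following are equivalent.
\begin{enumerate}
\item\label{b1} $X$ has boundary.
\item\label{b2} $X$ is contractible.
\item\label{b3} $X$ is rationally acyclic.
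\item\label{b4} Some nonzero $\eta\in\ft$ satisfies $\rk(\eta|V)\le\rk(\eta|\fg)+2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (\ref{b4}) says that $b(\eta)<0$ for some $\eta\neq0$. In that case no nonzero polynomial satisfies the conditions of Corollary \ref{connected}, and otherwise the constants do. So (\ref{b3}) and (\ref{b4}) are equivalent.

The remaining implications are standard. A compact Alexandrov space of curvature at least one with nonempty boundary is contractible, by the soul theorem \cite{Perelman}; see \cite{GS} for orbit spaces. So (\ref{b1}) implies (\ref{b2}), which implies (\ref{b3}).

Finally, suppose that $X$ has no boundary. Let $S'\subseteq S(V)$ be the union of the orbits of maximal dimension. Every stratum outside $S'/G$ has codimension at least two in $X$ and consists of orbits of smaller dimension. Its preimage therefore has codimension at least three in $S(V)$, so $S'$ is connected and simply connected. Thus the normal bundle of the orbit foliation of $S'$ is orientable, and the connected group $G$ preserves its orientation. It follows that $S'/G$ is a connected oriented orbifold. Its complement in $X$ has codimension at least two, so
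$$H^{\dim X}(X;\Q)\cong H_c^{\dim X}(S'/G;\Q)\cong\Q.$$
Hence (\ref{b3}) implies (\ref{b1}).
\end{proof}

For example, let $Spin(11)$ act on its $64$-dimensional real spin representation, and take $\eta=(1,1,0,0,0)$. Then $\rk(\eta|V)=32$ and $\rk(\eta|\fg)=30$. So $X$ has boundary, in agreement with the classification in \cite{GKW1}.

\subsection{Spheres}

If $V/G$ is a manifold without boundary, then $X$ has the homology of a sphere. Corollary \ref{connected} decides the rational version of this condition. Let $b$ be the minimum of $b(\eta)$ over $\eta\neq0$.

\begin{corollary}
The space $X$ has the rational homology of a sphere if and only if $b\geq0$ and the constants are the only $f\in\R[\ft]^W$ with $\deg_\eta f\le b(\eta)$ for all $\eta\neq0$. In that case $b\in\{0,1\}$, and $X$ has the homology of a sphere over $\Z[1/|W|]$. If $\fg$ is simple and $b=0$, then these conditions hold.
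\end{corollary}

\begin{proof}
The first statement is immediate from Corollary \ref{connected}, and the statement over $\Z[1/|W|]$ follows from Theorem \ref{main}. If $b\ge2$, then an invariant inner product on $\ft$ gives a nonconstant solution. If $b(\eta)=0$, then every solution is constant in each direction $w\eta$. These directions span $\ft$ when $\fg$ is simple.
\end{proof}

As an illustration, let $G$ be $SU(2)$ or $SO(3)$, and recall that $2n=\dim V-\dim V^T$. Then $b=n-3$, and the invariant polynomials are the even ones. Therefore
$$\tilde\PP(X,t)=\sum_{0\le2j\le n-3}t^{\,\dim V-4-4j}.$$
So $X$ is contractible if $n\le2$, it has the rational homology of a sphere if $n$ is $3$ or $4$, and $V/G$ is not a manifold if $n\ge5$. The manifold question for these two groups is also studied in \cite{Styrt2}.

\begin{thebibliography}{99}

\bibitem{AP} F. Ardila and A. Postnikov, \emph{Combinatorics and geometry of power ideals}, Trans. Amer. Math. Soc. \textbf{362} (2010), 4357--4384; correction, \textbf{367} (2015), 3759--3762.

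\bibitem{AG} A. Ayzenberg and V. Gorchakov, \emph{Toric orbit spaces which are manifolds}, arXiv:2302.02058.

\bibitem{Baird} T. Baird, \emph{Cohomology of the space of commuting $n$-tuples in a compact Lie group}, Algebr. Geom. Topol. \textbf{7} (2007), 737--754.

\bibitem{Bredon} G. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem{CDHP} C. Crowley, G. Dorpalen-Barry, A. Henriques and N. Proudfoot, \emph{The geometry of zonotopal algebras I: cohomology of graphical configuration spaces}, arXiv:2502.12768.

\bibitem{ET} B. Everitt and P. Turner, \emph{Sheaf homology of hyperplane arrangements, Boolean covers and exterior powers}, Math. Z. \textbf{302} (2022).

\bibitem{GKW1} C. Gorodski, A. Kollross and B. Wilking, \emph{Actions on positively curved manifolds and boundary in the orbit space}, arXiv:2112.00513.

\bibitem{GKW2} C. Gorodski, A. Kollross and B. Wilking, \emph{Representations of compact simple Lie groups whose orbit space has non-empty boundary}, arXiv:2310.12307.

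\bibitem{DM} \emph{Graded characters of Dahmen--Micchelli spaces and equivariant arithmetic Tutte polynomials}, preprint, arXiv:2612.46090.

\bibitem{GS} K. Grove and C. Searle, \emph{Differential topological restrictions by curvature and symmetry}, J. Differential Geom. \textbf{47} (1997), 530--559.

\bibitem{Hatcher} A. Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem{Hilton} P. Hilton, \emph{On the homotopy groups of the union of spheres}, J. London Math. Soc. \textbf{30} (1955), 154--172.

\bibitem{HR} O. Holtz and A. Ron, \emph{Zonotopal algebra}, Adv. Math. \textbf{227} (2011), 847--894.

\bibitem{Hughes} M. Hughes, \emph{Quotients of spheres by linear actions of abelian groups}, Ph.D. thesis, Cornell University, 2013.

\bibitem{HS} M. Hughes and E. Swartz, \emph{Quotients of spheres by linear actions of tori}, arXiv:1205.6387.

\bibitem{Kawasaki} T. Kawasaki, \emph{Cohomology of twisted projective spaces and lens complexes}, Math. Ann. \textbf{206} (1973), 243--248.

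\bibitem{Oliver} R. Oliver, \emph{A proof of the Conner conjecture}, Ann. of Math. \textbf{103} (1976), 637--644.

\bibitem{Perelman} G. Perelman, \emph{Alexandrov's spaces with curvatures bounded from below II}, preprint, 1991.

\bibitem{PSS} A. Postnikov, B. Shapiro and M. Shapiro, \emph{Algebras of curvature forms on homogeneous manifolds}, Amer. Math. Soc. Transl. Ser. 2 \textbf{194} (1999), 227--235.

\bibitem{Serre} J.-P. Serre, \emph{Groupes d'homotopie et classes de groupes ab\'eliens}, Ann. of Math. \textbf{58} (1953), 258--294.

\bibitem{Styrt1} O. Styrt, \emph{Topological and homological properties of the orbit space of a compact linear Lie group with commutative connected component}, arXiv:1607.06907.

\bibitem{Styrt2} O. Styrt, \emph{Topological and homological properties of the orbit space of a simple three-dimensional compact linear Lie group}, arXiv:2205.02067.

\bibitem{Swartz} E. Swartz, \emph{Matroids and quotients of spheres}, Math. Z. \textbf{241} (2002), 247--269.

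\bibitem{Totaro} B. Totaro, \emph{Chow groups, Chow cohomology, and linear varieties}, Forum Math. Sigma \textbf{2} (2014), e17.

\end{thebibliography}

\end{document}
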